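# Rotating Black Holes near Extremality: Gravitational correlators beyond the leading backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the squashing graviton of near-extremal Kerr-AdS black holes with equal angular momenta in every odd dimension. Starting from an exact gauge-invariant equation, we obtain its spectral function at the AdS boundary with a controlled error. At first order, the only effect of the backreaction is to replace the temperature in the conformal two-sided correlator by $T_e$, the harmonic mean of the temperatures of the two horizons. Interactions enter one order later. In five dimensions we find their effect in closed form: the $T^2\log T$ term of the correlator and the quasinormal frequencies through order $T^3$. We also find the absolute normalization of the correlator. We then allow arbitrary rotation and arbitrary tensor fields, without assuming separability. The near-horizon expansion of every simple, non-resonant, axisymmetric quasinormal frequency contains only odd powers of $T_e$, so its first correction is fixed by the specific heat. This correction has the same sign for all Kerr-AdS black holes in $D\geq4$, opposite to that of the large-$q$ SYK model.

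## 1 Introduction

JT gravity describes the leading departure of a black hole from extremality [1]. To tell one black hole from another, one has to look at corrections to this description. Castro, Pedraza, Toldo and Verheijden [2] did so for Kerr-AdS$_5$ with equal angular momenta. Its two-dimensional reduction [3] contains a dilaton and a massive mode, of dimension $\Delta$, that squashes the horizon. From the cubic couplings of these fields they obtained the first temperature correction to the two-point function of the squashing mode, and found that its sign depends on the mass of the black hole. They asked what this means for the quasinormal modes and for a holographic dual.

The closest later work is by Castro, Hollander, Martinez and Verheijden [4]. They showed that the vertex used in [1,2] is pure gauge for a massive field, and that the correction comes instead from the backreaction of the two-dimensional metric. They computed it for integer $\Delta$, used the BTZ black hole to predict it for other $\Delta$, and applied their findings to the five-dimensional problem. The resolution of the sign puzzle of [2] is due to them. They also proposed a universal consequence for quasinormal modes.

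This leaves several questions open. For Kerr-AdS$_5$ the dimension $\Delta$ is never an integer. The analysis stops at first order, where the cubic couplings drop out. It also relies on a reduction to two dimensions, which a generic rotating black hole does not have. We obtain three results that address these points.

1. For equal angular momenta in any odd $D\geq5$, we derive the boundary spectral function of the squashing graviton with relative error $O(T^2)$; see (4.3). This establishes the first-order correction at non-integer $\Delta$, with all gravitational mixing included.
2. In $D=5$ we go one order beyond [2,4], to where the interactions contribute; see (3.12) and (4.7). We also give the normalization of the correlator in closed form, in (4.4).
3. For arbitrary rotation and tensor fields, we prove under a non-resonance condition that all even orders are absent from the near-horizon expansion of axisymmetric quasinormal frequencies; see (5.7). We determine the sign of the first correction for every Kerr-AdS black hole, in (5.11).

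Several ideas that we use are known. Master equations for the five-dimensional squashing mode appear in [5,6], and near-horizon spectra in odd dimensions in [7]. The matching of a throat to its exterior follows [8]. The role of both surface gravities in scattering is familiar from [9,10]. Our running dimension is the analogue of the renormalized angular momentum of [11], and of the monodromy parameter used in [12] for equations of Heun type.

In Sec. 2 we derive the equation for the squashing mode, and in Sec. 3 we simplify it near the horizon. Sec. 4 connects the throat to the AdS boundary. Sec. 5 treats general rotating black holes, and Sec. 6 discusses the results. App. A contains the error estimates and App. B the static solution in five dimensions. Everything is at tree level.

## 2 Dimensional reduction from $D$ dimensions to 2D

Let $d=2N+1$ with $N\geq1$, let $D=d+2$, and set the AdS radius to one. We consider Einstein metrics of the form
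$$
ds^2=g_{ab}dx^adx^b+r^2d\Sigma^2+r^2e^{2\sigma}(d\psi+\mathcal A+A_adx^a)^2 ,\tag{2.1}
$$
where $d\Sigma^2+(d\psi+\mathcal A)^2$ is the unit $S^d$ fibred over $\mathbb{CP}^N$. The dilaton is $\Phi=r^de^\sigma$ and the squashing is $\sigma$. Eliminating $A_a$ in favour of its conserved charge $j$ gives
$$
I_{\rm 2D}=\frac{{\rm vol}(S^d)}{16\pi G}\int d^2x\sqrt{-g}\,\Phi\left[R+k(\nabla\log\Phi)^2-k(\nabla\sigma)^2+U\right],\qquad k=\frac{2N}{d},\tag{2.2}
$$
$$
U=\frac{4N(N+1)}{r^2}-\frac{2Ne^{2\sigma}}{r^2}+d(d+1)-\frac{j^2e^{-2\sigma}}{2r^2\Phi^2}.\tag{2.3}
$$
At fixed $\Phi$, the four terms $U_i$ scale as $e^{s_i\sigma}$ with $s_i=(2,\,4N+4,\,0,\,-4N)/d$. For $N=1$ this is the theory of [2,3] in different variables.

### 2.1 Black hole background

With $x=r^2$, the black hole [13] is
$$
g_{ab}dx^adx^b=-\frac{P\,dt^2}{x^{N+1}+\alpha}+\frac{x^Ndx^2}{4P},\qquad P=x^{N+2}+x^{N+1}-\mu x+\alpha ,\tag{2.4}
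$$
$$
e^{2\sigma}=1+u,\qquad u=\frac{\alpha}{x^{N+1}},\qquad \Phi^2=x^N(x^{N+1}+\alpha),\qquad j^2=4(N+1)^2\alpha(\mu+\alpha).\tag{2.5}
$$
Here $\mu,\alpha>0$. The horizons are the two positive roots $x_\pm$ of $P$.

### 2.2 Linearized equation for the squashing mode

Define $\tilde g=\Phi^kg$ and $W=\Phi^{1/d}U$. The Lagrangian becomes $\Phi\tilde R-k\Phi(\tilde\nabla\sigma)^2+W$. We use $\Phi$ as the radial coordinate, so that $\tilde g=-e^{2C}B\,dt^2+d\Phi^2/B$. In this gauge the perturbation of $\sigma$ equals the gauge-invariant variable
$$
\xi=\delta\sigma-\frac{d\sigma}{d\Phi}\,\delta\Phi .
$$
The trace and the off-diagonal part of the metric equation are
$$
e^{-C}\partial_\Phi(e^CB)=W,\qquad \partial_tB=-2k\Phi B\,\partial_t\sigma\,\partial_\Phi\sigma .\tag{2.6}
$$
Using the first of these, and dropping products of time derivatives, the equation for $\sigma$ is
$$
B\,\partial_\Phi(\Phi\partial_\Phi\sigma)+W\Phi\,\partial_\Phi\sigma+\frac{\partial_\sigma W}{2k}=\frac{\Phi\,\partial_t^2\sigma}{e^{2C}B}.\tag{2.7}
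$$

Let $\varpi=\Phi\partial_\Phi\sigma$ on the background. At nonzero frequency, (2.6) gives $\delta B=-2k\varpi B\xi$. We linearize (2.7) and use the background equation to eliminate $B\partial_\Phi\varpi$. In the original frame the result is
$$
\frac1\Phi\nabla^a(\Phi\nabla_a\xi)=M^2\xi,\qquad M^2=-\frac1{2k}\sum_iU_i\,(s_i+2k\varpi)^2.\tag{2.8}
$$
The terms containing $\varpi$ describe the mixing with gravity.

On the black hole, $\varpi=-(N+1)u/(d+Nu)$, so
$$
(d+Nu)(s_i+2k\varpi)=\Big(2-2Nu,\ \ 4N+4,\ \ -\tfrac{4N(N+1)}{d}u,\ \ -4N(1+u)\Big).
$$
For $\xi\propto e^{-i\omega t}$ we arrive at
$$
(P\xi')'+\left[\frac{\omega^2\Phi^2}{4P}-Q\right]\xi=0,\tag{2.9}
$$
$$
Q=\frac{d(N+1)x^{N-1}}{(d+Nu)^2}\left[d(1+2u)-N^2u^2+2N(N+1)u\Big(\frac{\mu}{x^N}+\frac{Nux}{d}\Big)\right].\tag{2.10}
$$
This holds at any temperature. Since $P(x_+)=0$ implies $\mu x_+>\alpha$, we have $\mu/x^N>u$ outside the horizon. Hence $Q>0$ there.

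## 3 Effective description in the IR

### 3.1 Two horizons and an effective temperature

We label the black hole by $x_\pm=y\pm\delta$, and take $\delta\to0$ at fixed $y>0$ with $\omega=O(\delta)$. Write
$$
w=x-y,\qquad \Pi=w^2-\delta^2,\qquad P=\Pi\,p,\qquad F=\frac{\Phi}{2p}.\tag{3.1}
$$
The parameters $\mu,\alpha$ are polynomials in $\delta^2$. It follows that $p$, $F$ and $Q$ are analytic in $(w,\delta^2)$ near the origin.

At $w=\delta=0$ we have $u=N+(N+1)y$, $\ \mu/y^N=N+1+(N+2)y$, and
$$
p_0=\tfrac12(N+1)y^{N-1}[N+(N+2)y].
$$
The dimension of the squashing mode is then given by
$$
\lambda\equiv\Delta(\Delta-1)=\frac{Q}{p_0}=\frac{2[2N+1+2(N+1)y]}{N+(N+2)y}.\tag{3.2}
$$
Thus $8/3<\lambda<6$ and $2<\Delta<3$. For $N=1$ this agrees with [2], whose parameter is $q=y/4$.

The tortoise coordinate obeys $dr_*=F\,dw/\Pi$. The temperatures of the horizons, both taken positive, are therefore $2\pi T_\pm=\delta/F(\pm\delta)$, and $T=T_+$. Divide $F$ by $\Pi$,
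$$
F=F_0+F_1w+\Pi\cdot(\text{analytic}),
$$
where $F_0$ and $F_1$ are analytic in $\delta^2$. The harmonic mean of $T_\pm$ is
$$
T_e\equiv\frac{2T_+T_-}{T_++T_-}=\frac{\delta}{2\pi F_0}=T\left[1+\gamma T+O(T^2)\right],\qquad\gamma=2\pi F_1\big|_{\delta=0}.\tag{3.3}
$$
At the extremal horizon,
$$
\frac{y\Phi'}{\Phi}=\frac N2+\frac1{2(1+y)},\qquad \frac{yp'}{p}=\frac{yP'''}{3P''}=\frac N3-\frac{N}{3[N+(N+2)y]}.
$$
These give
$$
\gamma=\frac{2\pi}{N+(N+2)y}\sqrt{\frac{y(1+y)}{N+1}}\left[\frac N6+\frac1{2(1+y)}+\frac{N}{3[N+(N+2)y]}\right]>0.\tag{3.4}
$$

### 3.2 Field redefinition and interactions

Set $\phi=\sqrt p\,\xi$ and $F^2=b_0+b_1w+\Pi\,b_2(w)$. Equation (2.9) becomes
$$
(\Pi\phi')'+\left[\frac{\omega^2(b_0+b_1w)}{\Pi}-V\right]\phi=0,\qquad V=\frac Qp+\frac{(\Pi(\sqrt p)')'}{\sqrt p}-\omega^2b_2 .\tag{3.5}
$$
The potential is analytic in $(w,\delta^2,\omega^2)$. At $\delta=\omega=0$ we expand it as $V=\lambda+V_1w+V_2w^2+\cdots$. Since $w$ is proportional to the JT dilaton at leading order, $V_1$ and $V_2$ are cubic and quartic couplings of the squashing mode to the dilaton.

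To remove them we use a change of variable that fixes both horizons:
$$
w=z+(z^2-\delta^2)\left[c_1+(c_2+c_1^2)z\right],\qquad \phi\to\phi\,\sqrt{\frac{\Pi(w)}{\Pi(z)\,w'(z)}}\,.\tag{3.6}
$$
This preserves the Wronskian. Its effect is easiest to see on $\sqrt\Pi\,\phi$, which is annihilated by $\partial_w^2+I$ with
$$
I=\frac{\delta^2+\omega^2(b_0+b_1w)}{\Pi^2}-\frac V\Pi .
$$
Under (3.6), $I\to w'^2I+\frac12\{w,z\}$, where the braces denote the Schwarzian derivative.

The ratio $w'\Pi(z)/\Pi(w)$ is analytic and equals one at $z=\pm\delta$. The equation therefore keeps the form (3.5), with the same $b_0,b_1$ and a new analytic potential. To second order in $(z,\delta,\omega)$, with $\Pi=z^2-\delta^2$ from now on, this potential is
$$
\tilde V=V(w)\left[1+2c_1z+2(c_2+c_1^2)z^2+(2c_2+c_1^2)\Pi\right]-c_2(3\Pi+2\delta^2)-\omega^2(c_1b_1+2c_2b_0).
$$
The terms in $z$ and $z^2$ cancel for
$$
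c_1=-\frac{V_1}{2\lambda},\qquad c_2=\frac{3\lambda c_1^2-V_2}{4\lambda-3}.\tag{3.7}
$$

Define the running dimension $\Delta_*$ by $\Delta_*(\Delta_*-1)=\lambda_*\equiv\tilde V(0)$. The exact equation is now
$$
(\Pi\phi')'+\left[\frac{\omega^2(b_0+b_1z)}{\Pi}-\lambda_*\right]\phi=E\,\phi,\qquad E=E_0(z)+O(\delta^2z),\quad E_0=O(z^3),\tag{3.8}
$$
where
$$
\lambda_*=V(0)+\delta^2\left[\lambda c_1^2-(2\lambda-1)c_2\right]-\omega^2(c_1b_1+2c_2b_0)+O(\delta^4).\tag{3.9}
$$
In the throat $z=O(\delta)$, so $E=O(\delta^3)$. The cubic coupling has no effect at first order, as found in [4]. It returns at second order, together with the quartic coupling, through (3.9).

### 3.3 Five dimensions

For $N=1$ we have
$$
p=x+1+2y,\qquad \mu=2y+3y^2+\delta^2,\qquad \alpha=(y^2-\delta^2)(1+2y),
$$
so $p_0=1+3y$. With $\zeta=y/p_0$ and $\eta=1/(2+y)$, expanding (3.5) gives
$$
\begin{aligned}
yV_1&=\lambda(1-\zeta)+\zeta-3\eta(\lambda+2),\\
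y^2V_2&=\lambda\left(9\eta^2-\tfrac92\eta+3\eta\zeta+\zeta^2-\zeta\right)+36\eta^2-9\eta-3\eta\zeta-\tfrac54\zeta^2,\\
V(0)&=\lambda+\frac{\delta^2}{y^2}\left[6\eta(1+\zeta)-18\eta^2+\tfrac14\zeta^2\right]-\omega^2b_2(0)+O(\delta^4).
\end{aligned}\tag{3.10}
$$
At $\delta=0$,
$$
\big(b_0,\ yb_1,\ y^2b_2(0)\big)=\frac{y^3}{4p_0^2}\left(2+2y,\ \ \frac{2(2+5y+y^2)}{p_0},\ \ \frac{3+10y+5y^2-6y^3}{p_0^2}\right).\tag{3.11}
$$
We substitute these in (3.9) and use $\delta^2=b_0(2\pi T_e)^2+O(T^4)$. All factors of $2+y$ cancel from the denominators, leaving
$$
\boxed{\begin{aligned}
\lambda_*&=\lambda-C_\omega\,\omega^2-C_T\,(2\pi T_e)^2+O(T^4),\\[2pt]
C_\omega&=\frac{y\,(315+2298y+6192y^2+7309y^3+3259y^4+87y^5)}{4(1+3y)^4(3+4y)(21+23y)},\\[2pt]
C_T&=\frac{5y^3(1+y)(7+59y+84y^2)}{2(1+3y)^5(21+23y)} .
\end{aligned}}\tag{3.12}
$$
At this order it matters that $y$ is defined as $(x_++x_-)/2$.

## 4 Interpolation: from IR to UV

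### 4.1 The boundary spectral function

At large $x$, solutions of (2.9) behave as $x^0$ or $x^{-N-1}$. The constant $\xi(\infty)$ squashes the boundary sphere at fixed volume, so it sources a component of the stress tensor. The spectral function $\rho={\rm Im}\,G_R$ of this operator is given by the flux of the ingoing solution [14]:
$$
\rho=-2\mathcal N\,\frac{{\rm Im}(\bar\xi_{\rm in}P\xi_{\rm in}')}{|\xi_{\rm in}(\infty)|^2},\qquad \mathcal N=\frac{k\,{\rm vol}(S^d)}{8\pi G}.\tag{4.1}
$$
Let $\xi_{\rm n}\sim x^{-N-1}$ be the normalizable solution. Its Wronskian with the ingoing one is
$$
\mathcal W=P(\xi_{\rm n}\xi_{\rm in}'-\xi_{\rm in}\xi_{\rm n}')=(N+1)\,\xi_{\rm in}(\infty).
$$

The exterior enters through one constant $Z$, defined at $\delta=\omega=0$ by $\xi_{\rm n}\to Zw^{-\Delta}$ as $w\to0$. It is positive. Indeed, since $Q>0$, integrating (2.9) inwards gives $P\xi_{\rm n}'\leq-(N+1)$. Hence $\xi_{\rm n}\to+\infty$ at the horizon, whereas the other local solution vanishes as $w^{\Delta-1}$.

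For $E=0$, equation (3.8) is hypergeometric. With $\theta_\pm=\omega/4\pi T_\pm$ and $\Theta=\theta_++\theta_-=\omega/2\pi T_e$, its ingoing solution is
$$
\phi_{\rm i}=\Big(\frac{z-\delta}{2\delta}\Big)^{-i\theta_+}\Big(\frac{z+\delta}{2\delta}\Big)^{-i\theta_-}{}_2F_1\Big(\Delta_*-i\Theta,\,1-\Delta_*-i\Theta;\,1-2i\theta_+;\,\frac{\delta-z}{2\delta}\Big).
$$
We normalize the exact ingoing solution to agree with $\phi_{\rm i}$ at the horizon. In App. A we prove that
$$
\mathcal W=\sqrt{p_0}\,Z\,[1+O(\delta^2)]\,(2\delta)^{1-\Delta_*}\left[\frac{\Gamma(2\Delta_*)\,\Gamma(1-2i\theta_+)}{\Gamma(\Delta_*-i\Theta)\,\Gamma(\Delta_*-i\theta_++i\theta_-)}+O(\delta^3)\right].\tag{4.2}
$$
The estimate is uniform for $\omega/2\pi T$ in any compact subset of $\mathbb C\setminus\{-i,-2i,\dots\}$.

For real $\omega$ the flux is ${\rm Im}(\bar\xi_{\rm in}P\xi'_{\rm in})=-2\delta\theta_+$. Since $\theta_+-\theta_-=\omega F_1=O(\delta)$, the last Gamma function in (4.2) has modulus $\Gamma(\Delta)+O(\delta^2)$. Using $|\Gamma(1-is)|^2=\pi s/\sinh\pi s$, we obtain
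$$
\boxed{\ \rho=\mathcal C\,(4\pi F_0T_e)^{2\Delta_*-1}\left|\Gamma\Big(\Delta+\frac{i\omega}{2\pi T_e}\Big)\right|^2\sinh\frac{\omega}{2T}\ \left[1+O(T^2)\right]\ }\tag{4.3}
$$
with
$$
\mathcal C=\frac{\mathcal N(N+1)^2\,\Gamma(\Delta)^2}{\pi p_0Z^2\,\Gamma(2\Delta)^2}.
$$
In five dimensions $Z$ can be found exactly, as we show in App. B. The result is
$$
\mathcal C=\frac{2}{3G}\,(1+3y)^{1-2\Delta}\left[\frac{\Gamma(\Delta-2)\,\Gamma(\Delta)\,\Gamma(\Delta+3)}{(3-\Delta)\,\Gamma(2\Delta-1)\,\Gamma(2\Delta)}\right]^2.\tag{4.4}
$$

### 4.2 Corrections to the two-point function

The two-sided Wightman function is $\rho/\sinh(\omega/2T)$. Through first order we may set $\Delta_*=\Delta$. It is then the Fourier transform of a constant times $[\pi T_e/\cosh(\pi T_et)]^{2\Delta}$. Continuing to Euclidean time, $t=-i(t_E-\beta/2)$ with $\beta=1/T$, and expanding with (3.3), we find
$$
G(t_E)\propto\left[\frac{\pi}{\beta\sin(\pi t_E/\beta)}\right]^{2\Delta}\left[1+\frac{\Delta\,\gamma}{\beta}\left(2+\pi\,\frac{1-2t_E/\beta}{\tan(\pi t_E/\beta)}\right)+\cdots\right].\tag{4.5}
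$$
This is the functional form found in [1,2]. Its coefficient in five dimensions is given by
$$
\gamma=\frac{2\pi\sqrt{2q}\;(1+10q+8q^2)}{\sqrt{1+4q}\,(1+12q)^2}.\tag{4.6}
$$
There is no zero at $q\approx2.85$, or at any other $q>0$. The polynomial $1+10q+8q^2$ is the one that multiplies the backreaction of the metric in Sec. 3.1 of [2]. This is an independent check of our calculation and of the mechanism identified in [4].

The next correction comes from $\Delta_*-\Delta$. In five dimensions it multiplies the spectral function by
$$
1-\frac{2\log T}{2\Delta-1}\left[C_\omega\omega^2+C_T(2\pi T)^2\right].
$$

### 4.3 Quasinormal modes

Quasinormal frequencies are the zeros of $\mathcal W$. The ratio of Gamma functions in (4.2) has simple zeros at $\Delta_*-i\Theta=-n$, for $n=0,1,\dots$. These avoid the excluded points because $\Delta$ is not an integer. By Rouché's theorem, the remainder moves each zero by $O(\delta^3)$ in $\Theta$. In five dimensions, for each fixed $n$,
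$$
\boxed{\ \omega_n=-2\pi iT_e\left[\Delta+n+\frac{(2\pi T_e)^2}{2\Delta-1}\Big(C_\omega(\Delta+n)^2-C_T\Big)\right]+O(T^4).\ }\tag{4.7}
$$
The same formula holds for all $N$, with the coefficients read from (3.9).

Through order $T^2$ the frequencies are equally spaced. At the next order,
$$
\omega_{n+1}-2\omega_n+\omega_{n-1}=-\frac{2iC_\omega}{2\Delta-1}(2\pi T)^3+O(T^4),
$$
and $C_\omega>0$ in five dimensions. No change of the effective temperature or of $\Delta$ can produce this term.

## 5 General rotation and tensor fields

There is no term of order $T_e^2$ in (4.7). We now show that this follows from a symmetry, which needs neither a reduction to two dimensions nor separation of variables.

### 5.1 Coordinates that cross both horizons

Consider a family of black holes with $t$–$\phi$ reflection symmetry and a compact horizon,
$$
ds^2=\Sigma\Big(-\frac{\Pi\,dt^2}{F^2}+\frac{dw^2}{\Pi}\Big)+h_{mn}d\vartheta^md\vartheta^n+h_{ij}(d\phi^i-\Omega^idt)(d\phi^j-\Omega^jdt),\tag{5.1}
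$$
where $\Pi=w^2-\delta^2$. The coefficients depend on $(w,\vartheta,\delta^2)$ and are analytic in $(w,\delta^2)$, with $\Sigma,F>0$. We assume that $F$ and $\Omega^i$ are independent of $\vartheta$ at $w=\pm\delta$, so that each horizon has a constant temperature and angular velocity. Kerr-AdS in Boyer–Lindquist coordinates has this form in every dimension.

Let $X=w/\delta$. Dividing by $\Pi$ as before,
$$
\frac F{F_0}=1+\epsilon X+\delta^2(X^2-1)\tilde F,\qquad \Omega^i=\Omega^i_0+\frac{\delta}{F_0}\left[k^iX+\delta(X^2-1)\tilde\Omega^i\right],\tag{5.2}
$$
with $\epsilon=\delta F_1/F_0$. Here $F_0,F_1,\Omega_0^i,k^i$ depend only on $\delta^2$, while $\tilde F,\tilde\Omega^i$ are functions of $(\delta X,\vartheta,\delta^2)$. Equation (3.3) still holds.

Introduce the coordinates
$$
d\tau=2\pi T_e\,dt+\frac{X+\epsilon}{X^2-1}dX,\qquad d\varphi^i=d\phi^i-\Omega_0^idt+k^i\frac{1+\epsilon X}{X^2-1}dX.\tag{5.3}
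$$
They are ingoing at the outer horizon and outgoing at the inner one. With $e=dX-Xd\tau$, direct substitution gives
$$
\begin{aligned}
-\frac{\Pi\,dt^2}{F^2}+\frac{dw^2}{\Pi}&=-\frac{F_0^2}{F^2}\,e_+e_-\,,\\
e_\pm&=\pm d\tau-e\pm\big[\epsilon+\delta^2(X\pm1)\tilde F\big](e+Xd\tau),\\
d\phi^i-\Omega^idt&=d\varphi^i+k^ie+\delta\,\tilde\Omega^i\big[(1+\epsilon X)d\tau+(X+\epsilon)e\big].
\end{aligned}\tag{5.4}
$$
Two properties can be read from (5.4).

**(a)** In the coframe $(d\tau,e,d\vartheta,d\varphi)$, the term of order $\delta^l$ in the metric is a polynomial in $X$ of degree at most $l$.

**(b)** The map $\mathcal P:(X,\varphi)\to(-X,-\varphi)$, at fixed $\tau$, satisfies $\mathcal P^*g(-\delta)=g(\delta)$. Together with $\delta\to-\delta$, it sends $e_\pm\to-e_\mp$ and reverses the sign of the last line.

### 5.2 Absence of even orders

Let $L$ be a linear differential operator on tensor fields, built covariantly from the metric and its curvature. Examples are the Klein–Gordon operator and the linearized Einstein operator in harmonic gauge. We consider axisymmetric solutions $\Psi=e^{-\nu\tau}Y(X,\vartheta)$ of $L\Psi=0$, with components taken in the coframe above. Their frequency is $\omega=-2\pi iT_e\nu$.

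The vectors dual to $d\tau$ and $e$ are $\partial_\tau+X\partial_X$ and $\partial_X$. Neither raises the degree in $X$, and $de=d\tau\wedge e$. By (a), the equation for $Y$ takes the form
$$
\sum_l\delta^lL_l(\nu)\,Y=0,
$$
where $L_l$ raises the degree by at most $l$. The leading operator is triangular:
$$
L_0(\nu)\,X^mf(\vartheta)=X^m\,\mathcal I(\nu-m)f+\text{lower powers of }X.\tag{5.5}
$$
Here $\mathcal I(h)$ is an operator on the horizon. The values of $h$ at which it fails to be invertible are the scaling dimensions of the throat and their shadows.

We call $\Delta$ *simple* if the kernel of $\mathcal I(\Delta)$ is spanned by one element $f_0$, and $\mathcal I'(\Delta)f_0$ spans a one-dimensional complement of its range. We call it *non-resonant* if $\mathcal I(\Delta+m)$ is invertible for all integers $m\neq0$. It is enough that these conditions hold in a symmetry sector preserved by $L$ and $\mathcal P$.

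**Claim.** *Let $\Delta$ be simple and non-resonant. For each $n\geq0$ there is a formal solution $Y=\sum_l\delta^lY_l$, $\nu=\sum_l\delta^l\nu_l$, with $\nu_0=\Delta+n$, $Y_0\ne0$, and every $Y_l$ polynomial in $X$. It is unique up to normalization, $\deg Y_l\leq n+l$, and $\nu_l=0$ for odd $l$.*

*Proof.* At $\nu_0=\Delta+n$, every diagonal block in (5.5) is invertible except the one with $m=n$. Solving from the highest power downwards shows that the polynomial kernel of $L_0(\nu_0)$ is spanned by a single element $Y_0=X^nf_0+\cdots$.

At order $\delta^l$ we must solve
$$
L_0(\nu_0)Y_l+\nu_l\,L_0'(\nu_0)Y_0=S_l,\tag{5.6}
$$
where $S_l$ is known from lower orders and has degree at most $n+l$. We again descend in powers of $X$. For $m>n$ the diagonal block is invertible. At $m=n$ the unknown $\nu_l$ multiplies $\mathcal I'(\Delta)f_0$, so exactly one value of $\nu_l$ makes the equation solvable. The remaining blocks are invertible. Hence $\nu_l$ is unique, and $Y_l$ is unique up to a multiple of $Y_0$, which only changes the normalization.

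By (b) and the covariance of $L$, the series $\mathcal P^*Y(-\delta)$ is another polynomial solution, with exponent $\nu(-\delta)$. Uniqueness gives $\nu(-\delta)=\nu(\delta)$. $\square$

These solutions are regular on the future horizon. At large $X$ and fixed $t$ they contain only $X^{-\Delta}$ times integer powers and logarithms, so no source is turned on. They are therefore the quasinormal modes of near-horizon perturbation theory. Since $T_e$ is odd in $\delta$, their frequencies have the expansion
$$
\boxed{\ \omega_n=-2\pi iT_e\left[\Delta+n+a_{n,2}T_e^2+a_{n,4}T_e^4+\cdots\right].\ }\tag{5.7}
$$

The first correction in $T$ is thus $\gamma$, whatever the field. It is also a thermodynamic quantity. For a family at fixed angular momenta whose mass is analytic in $\delta^2$, we have $M-M_{\rm ext}=T_e^2/M_{\rm gap}+O(T^4)$. Therefore
$$
C_J=\frac{2T}{M_{\rm gap}}\left[1+3\gamma T+\cdots\right],\qquad \omega_n=-2\pi iT(\Delta+n)\left[1+\gamma T+\cdots\right].\tag{5.8}
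$$
As a check, BTZ has $2\pi T_e=2(r_+-r_-)$. Its slowly damped axisymmetric scalar frequencies are exactly $-2\pi iT_e(h+n)$, with $h$ the chiral weight [15].

### 5.3 The sign for Kerr-AdS

Take $D\geq4$, AdS radius $\ell\leq\infty$, and rotation parameters $|a_i|<\ell$ for $1\le i\le\lfloor(D-1)/2\rfloor$. In the Boyer–Lindquist radius $r$, the horizons are at $\mathcal V=2m$, and [16]
$$
\mathcal V=r^{-2\varkappa}\Big(1+\frac{r^2}{\ell^2}\Big)\prod_i(r^2+a_i^2),\qquad 2\pi T_\pm=\Big(1+\frac{r^2}{\ell^2}\Big)\frac{|\partial_r\mathcal V|}{2\mathcal V}\bigg|_{r_\pm}.\tag{5.9}
$$
Here $\varkappa=1$ for odd $D$ and $\varkappa=\frac12$ for even $D$.

Regard $v=\log\mathcal V$ as a function of $\log r^2$. Define $\sigma_0=r^2/(r^2+\ell^2)$ and $\sigma_i=r^2/(r^2+a_i^2)$. With sums that include $i=0$,
$$
v'=\sum\sigma_i-\varkappa,\qquad v''=\sum\sigma_i(1-\sigma_i),\qquad v'''=v''\,(1-2\bar\sigma),\tag{5.10}
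$$
where $\bar\sigma$ is the average of the $\sigma_i$ with weights $\sigma_i(1-\sigma_i)$.

An extremal horizon $r_0$ has $v'=0$. Nearby horizons lie at $\log r_\pm^2=\log r_0^2\pm\varepsilon+O(\varepsilon^2)$, where
$$
|v'|=v''\varepsilon\left[1\pm\frac{v'''}{3v''}\,\varepsilon+O(\varepsilon^2)\right].
$$
Also $2\pi T_\pm=|v'|/[r(1-\sigma_0)]$, and the factor multiplying $|v'|$ has logarithmic derivative $\sigma_0-\frac12$. Combining these gives
$$
\gamma=\frac{2\pi r_0(1-\sigma_0)}{v''}\left[\frac16-\sigma_0+\frac23\,\bar\sigma\right].\tag{5.11}
$$

Since $|a_i|<\ell$, the number $\sigma_0$ is strictly the smallest of the $\sigma_i$, so $\bar\sigma\geq\sigma_0$. There are at least two $\sigma_i$ and they sum to $\varkappa\leq1$, so $\sigma_0<\frac12$. The bracket is therefore at least $(1-2\sigma_0)/6>0$. We conclude that $\gamma>0$ for every extremal Kerr-AdS or Myers–Perry black hole.

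## 6 Discussion

**Quasinormal modes and stability.** Equations (4.5) and (4.7) give the relation between correlators and quasinormal modes asked for in [2]. The first correction rescales the whole tower by $1+\gamma T$. The couplings first appear at order $T^3$, where they make the spacing uneven. Neither effect signals an instability: since $Q>0$, equation (2.9) has no growing modes at any temperature.

**Holographic interpretation.** In the large-$q$ SYK model the correlator also has the conformal form at an effective temperature $vT$, where $\pi v=\beta\mathcal J\cos(\pi v/2)$ [17]. This corresponds to $\gamma=-2/\mathcal J$. By (5.11), no neutral Kerr-AdS black hole has this sign. A candidate dual must have $\gamma>0$, and by (5.8) its specific heat must be governed by the same number. The functions $C_\omega$ and $C_T$ are the first data that test its interactions.

**Limitations.** The results of Sec. 4 include error bounds for the full boundary value problem. The claim in Sec. 5.2 concerns the near-horizon series. We have not bounded the difference between that series and the exact frequencies of a general non-separable problem, where reflection from the exterior is expected at relative order $T^{2\Delta-1}$. We have also not treated resonant dimensions, non-axisymmetric modes, or temperatures low enough for Schwarzian fluctuations to matter.

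## A Error estimate for the Wronskian

We prove (4.2) by evaluating the Wronskian at $z=K\delta$, with $K$ large and fixed. Choose a small fixed $z_1$ such that (3.6) is regular for $|z|\leq z_1$.

**Outer region, $K\delta\leq z\leq z_1$.** For $E=0$, the decaying solution of (3.8) is $z^{-\Delta_*}$ times a convergent series in $\delta/z$. The first coefficient of this series is $O(\omega^2/\delta)=O(\delta)$. Hence
$$
\phi_{\rm d}=z^{-\Delta_*}\left[1+O(\delta^2/z^2)\right],
$$
and it has no zeros if $K$ is large enough.

Write the exact normalizable solution as $f\phi_{\rm d}$. Then $(\Pi\phi_{\rm d}^2f')'=E\phi_{\rm d}^2f$, and integrating twice gives
$$
\Pi\phi_{\rm d}^2f'=J-\int_z^{z_1}E\phi_{\rm d}^2f\,ds,\tag{A.1}
$$
$$
f(z)=f(z_1)-J\int_z^{z_1}\frac{ds}{\Pi\phi_{\rm d}^2}+\int_z^{z_1}\mathcal K(z,s)E(s)f(s)\,ds,\qquad \mathcal K=\phi_{\rm d}(s)^2\int_z^s\frac{ds'}{\Pi\phi_{\rm d}^2}.\tag{A.2}
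$$

The constants $f(z_1)$ and $J$ are analytic in $(\delta^2,\omega^2)$. This is because (2.9) is regular between $z_1$ and infinity, and infinity is a regular singular point with fixed exponents.

Since $2\Delta>3$, the second term in (A.2) differs from its value at $\delta=\omega=0$ by $O(\delta^2)$. For the same reason, $\mathcal K=O(1/s)$ differs from its limiting value by $O(\delta^2/s^3)$. With the bounds on $E$ in (3.8), the kernel $\mathcal KE$ is bounded and differs from its limit by $O(\delta^2)$, uniformly. Gronwall's inequality then gives $f=f|_{\delta=\omega=0}+O(\delta^2)$.

Since $2\Delta>4$, equation (A.1) gives $zf'=O(z^3+\delta^2z)$. At $\delta=\omega=0$ we have $f(0)=\sqrt{p_0}Z$ by the definition of $Z$. Thus at $z=K\delta$,
$$
f=\sqrt{p_0}Z+O(\delta^2),\qquad zf'=O(\delta^3).\tag{A.3}
$$

**Inner region.** In the variable $z/\delta$, the term $E$ is an analytic perturbation of size $O(\delta^3)$ on a fixed disc. The ingoing Frobenius solution depends analytically on this perturbation as long as $2i\theta_+$ stays away from the positive integers. At $z=K\delta$ it therefore equals $\phi_{\rm i}+O(\delta^3)$, and the same holds after applying $z\partial_z$.

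**Matching.** Combining the two regions,
$$
\mathcal W=f(K\delta)\left[\Pi(\phi_{\rm d}\phi_{\rm i}'-\phi_{\rm i}\phi_{\rm d}')+O(\delta^{4-\Delta_*})\right].
$$
The first term is independent of $z$. It equals $2\Delta_*-1$ times the coefficient of $z^{\Delta_*-1}$ in $\phi_{\rm i}$ at large $z$. The hypergeometric connection formula then gives (4.2).

## B The static solution in five dimensions

For $N=1$, set $H=3x^2+\alpha$ and $\xi=3\chi/H$. At $\omega=0$, equation (2.9) simplifies to
$$
H(P\chi')'-12xP\chi'-4(3\mu+2\alpha)x\chi=0.\tag{B.1}
$$
The normalizable solution has $\chi\to1$ at infinity.

At extremality define $s=(x-y)/p_0$, $\theta=s\partial_s$, $h_0=2y^2(2+y)$ and $D_j=j(j+1)-\lambda$. Then (B.1) becomes $\sum_{i=0}^3s^iA_i(\theta)\chi=0$, with
$$
\begin{aligned}
A_0(j)&=h_0D_j, & A_1(j)&=h_0\left[j(j+2)-p_0\lambda/y\right]+6yp_0\,j(j-1),\\
A_2(j)&=6yp_0\,j^2+3p_0^2\,j(j-3),\qquad & A_3(j)&=3p_0^2\,j(j-2).
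\end{aligned}
$$
We claim that
$$
\chi=\frac{R(\theta)}{R(0)}\ {}_2F_1\!\left(-\Delta,\Delta-1;3;-1/s\right),\tag{B.2}
$$
where $R(j)=(j+1)S(j)$ and
$$
S(j)=(3+12y+13y^2+2y^3)j^3+(9+30y+29y^2+10y^3)j^2+12(y^3-2y-1)j-12(3+4y).
$$

To verify this, write the hypergeometric series as $\sum_{j\leq0}t_js^j$. Its coefficients obey $(j-1)(j-3)t_{j-1}=-D_jt_j$. The terms $s^3$ and $s^2$ in the differential equation vanish because $A_3(0)=A_2(0)=R(-1)=0$. For $j\leq0$, the term $s^{j+1}$ vanishes if
$$
(j-1)(j-3)\left[A_1(j)R(j)-h_0\,j(j-2)R(j+1)\right]=D_j\left[A_2(j-1)R(j-1)-3p_0^2D_{j-1}R(j-2)\right].\tag{B.3}
$$
Both sides are polynomials of degree eight in $j$. Their two leading coefficients agree. With $p_0=1+3y$ and $p_0\lambda=6+8y$, they also agree at the seven points $j=-2,\dots,4$. So (B.3) is an identity.

As $s\to0$, the hypergeometric function in (B.2) behaves as
$$
\frac{2\,\Gamma(2\Delta-1)}{\Gamma(\Delta-1)\Gamma(\Delta+3)}\,s^{-\Delta}.
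$$
Modulo $D_j$, which vanishes at $j=-\Delta$, we have
$$
S(j)\equiv\frac{2h_0}{p_0}\left[(4+7y)j+4(3+4y)\right].
$$
Using $(4+7y)/(3+4y)=1+2/\lambda$, this gives
$$
\frac{R(-\Delta)}{R(0)}=\frac{h_0}{6p_0}(3-\Delta)(\Delta-2).
$$
Finally, $H=h_0$ at the horizon, so
$$
Z=p_0^{\Delta-1}\,\frac{(3-\Delta)\,\Gamma(2\Delta-1)}{\Gamma(\Delta-2)\,\Gamma(\Delta+3)}.\tag{B.4}
$$
With $\mathcal N=\pi/6G$, this yields (4.4).
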